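\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}

\begin{document}

\title[The continued fraction of a diffusion]{The continued fraction of a
diffusion process: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comtet and Tourigny related the moments of the excursions of a one-dimensional
diffusion to the existence of a continued fraction, with coefficients of one
sign, for its Riccati variable. Their proof rests on Stieltjes' theory of the
moment problem. We show that both halves of their theorem follow from a single
remainder formula, which we obtain by integrating a finite geometric sum. We
illustrate the argument with two examples, and also record a short derivation
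of their result on Brownian environments.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In \cite{CT}, Comtet \& Tourigny considered the continued fraction
\begin{equation}
u_0(x) + \cfrac{2\lambda/a(x)}{u_1(x) + \cfrac{2\lambda/a(x)}{u_2(x)+\cdots}}
\label{fraction}
\end{equation}
as a means of solving the Riccati equation
\begin{equation}
U' + U^2 + 2W'U = 2\lambda/a
\label{riccati}
\end{equation}
of a diffusion $X$ with generator
${\mathcal G} = \frac{a}{2}\,\e^{-2W}\frac{\d}{\d x}\,\e^{2W}\frac{\d}{\d x}$.
Their main theorem says when such an expansion exists with coefficients of one
sign. Our purpose is to prove that theorem from first principles. We begin by
introducing the objects that appear in its statement, and by describing the
proofs that were available.

\subsection{The Riccati variable and its measure}
Let $X$ be non-singular and started at $x$. For $\lambda>0$, let $\phi_-$ and
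$\phi_+$ be the non-decreasing and the non-increasing positive solutions of
${\mathcal G}\phi=\lambda\phi$ that respect the boundary behaviour of $X$. The
{\em Riccati variables} $U_\pm := \phi_\pm'/\phi_\pm$ solve Equation
(\ref{riccati}). Following Knight \cite{Kn} and Kotani \& Watanabe \cite{KW},
one defines the measure $\sigma_\pm(x,\cdot)$ by the representation
\begin{equation}
\mp U_\pm(x,\lambda) = 2\lambda \int_{[0,\infty)}
\frac{\sigma_\pm(x,\d z)}{\lambda+z}\,, \quad \lambda>0\,.
\label{representation}
\end{equation}
Its atom at the origin accounts for the limiting value
$\mp U_\pm(x,0)=2\sigma_\pm(x,\{0\})$. The theorem concerns the rest of the
measure, and so {\em all integrals with respect to $z$ will henceforth be over
$(0,\infty)$}. The relevant condition is
\begin{equation}
\tag{M}
\int z^{-n}\,\sigma_\pm(x,\d z) < \infty \quad \text{for $n=1,\,2,\,\ldots$}
\label{moments}
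\end{equation}
Up to a factor $n!$, this integral is the $n$th moment of the L\'evy measure
that governs the durations of the finite excursions above ($+$) or below ($-$)
the starting point \cite{CT}.

\subsection{Earlier proofs}
The proof in \cite{CT} is a reduction, through the substitution
$z\mapsto 1/z$, to two results of Stieltjes \cite{St}. The first produces
positive coefficients from the moments of a measure. The second constructs a
measure from the coefficients and settles its uniqueness. All the work is done
by these two results.

There are three standard routes to the first of them.
\begin{enumerate}
\item One expresses the coefficients in terms of two families of Hankel
determinants, and shows that the determinants are positive \cite{Wa}.
\item One constructs orthogonal polynomials and their three-term recurrence.
This leads to a Jacobi fraction, from which the Stieltjes fraction is recovered
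by symmetrising the measure or by undoing a contraction \cite{Ak,Ch}.
\item One removes the coefficients one at a time, as in Schur's algorithm,
showing that each remainder is represented by a new positive measure and
keeping track of its moments \cite{DK,Ec}; see also the recent article
\cite{De}. This is quick to describe, but the new measure is supplied by
Nevanlinna's representation theorem, or by the resulting duality for Stieltjes
functions \cite[Theorems 6.2 and 7.3]{SSV}.
\end{enumerate}

The proof given here uses no determinants, orthogonality or complex analysis,
and it never has to construct a measure. Its ingredients are the recurrence for
the convergents, a finite geometric sum, and passage to the limit under an
integral sign. Moreover, one calculation serves for both directions.

The identity at its centre, Equation (\ref{remainder}), is not new. It is the
error formula for the Pad\'e approximants of a Stieltjes function, which goes
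back to Markov \cite{Ma} and Stieltjes \cite{St}; see \cite[Chapter 5]{BG}.
Likewise, our formula for the coefficients is the classical one for the norms
of the denominators, and the recovery of moments from an asymptotic expansion
is in the spirit of the Hamburger--Nevanlinna theorem \cite{Ak}. The
simplification lies in the order of the argument. The error formula is usually
deduced from orthogonality once the theory is in place. We prove it first, at
order $n$, assuming only $n$ moments; it then yields the next coefficient from
the next moment, and the next moment from the next coefficient.

\subsection{Statement of the results and outline}
Given numbers $u_1,\,u_2,\,\ldots$ of one sign, set $C_0:=0$ and
$$
C_n(\lambda) := \cfrac{2\lambda/a(x)}{u_1+\cfrac{2\lambda/a(x)}{u_2+\cdots+
\cfrac{2\lambda/a(x)}{u_n}}}\,.
$$
After some preliminaries in \S \ref{convergentSection}, we prove in
\S \ref{proofSection} the following result, which is Theorem 1 of \cite{CT}.

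\begin{theorem}
\label{mainTheorem}
Fix a non-singular diffusion, its starting point $x$, and one of the two signs.
\begin{enumerate}
\item[(i)] If $\sigma_\pm(x,\cdot)$ has infinitely many points of growth and
satisfies {\em (\ref{moments})}, then there are numbers $u_1,\,u_2,\,\ldots$,
with $\mp u_n>0$, such that, for every $n\ge0$,
$$
U_\pm(x,\lambda)-U_\pm(x,0) = C_n(\lambda)+O(\lambda^{n+1})
\quad\text{as $\lambda\to0+$}\,.
$$
\item[(ii)] If there are numbers $u_1,\,u_2,\,\ldots$, with $\mp u_n>0$, such
that
$$
U_\pm(x,\lambda)-U_\pm(x,0) = \lim_{n\to\infty} C_n(\lambda)
\quad\text{for $\lambda>0$}\,,
$$
then $\sigma_\pm(x,\cdot)$ has infinitely many points of growth and satisfies
{\em (\ref{moments})}.
\end{enumerate}
\end{theorem}

In \cite{CT}, part (ii) carries the further hypothesis that $\sum u_n$
diverges. This is the classical criterion for the limit to exist, and we shall
have no use for it.

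In \S \ref{exampleSection}, we look at two examples. Finally, in
\S \ref{randomSection}, which is independent of the rest, we turn to Theorem 3
of \cite{CT}. When $a\equiv1$, repeated substitution in Equation
(\ref{riccati}) leads to the following Stratonovich system for the coefficients
of (\ref{fraction}):
\begin{equation}
\d u_n = -u_n^2\,\d x - 2u_n\circ\d W_n\,,\quad
\d W_{n+1} = -u_n\,\d x-\d W_n\,,\quad W_0=W\,.
\label{system}
\end{equation}

\begin{theorem}
\label{randomTheorem}
If $W$ is a Brownian motion with drift $\mu>0$, then (\ref{system}) has a
stationary solution in which $u_0=0$ and, for each $x$, the variables
$u_1(x),\,u_2(x),\,\ldots$ are independent, with common density proportional to
$y^{\mu-1}\e^{-y/2}$, $y>0$.
\end{theorem}

The proof in \cite{CT} verifies a multidimensional Fokker--Planck equation by
induction on the dimension. We point out that the reversibility of a single
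one-dimensional diffusion is enough. For this second theorem we claim no new
method: the argument is the one behind the output theorem of O'Connell \& Yor
\cite{OY}.

\section{Continued fractions and their convergents}
\label{convergentSection}

\subsection{Normalisation}
Put $s:=2\lambda/a(x)$ and $c_n:=\mp u_n$. Restrict $2\sigma_\pm(x,\cdot)$ to
$(0,\infty)$, and let $\rho$ be its image under the dilation
$z\mapsto 2z/a(x)$. By Equation (\ref{representation}),
\begin{equation}
U_\pm(x,\lambda)-U_\pm(x,0) = \mp s f(s) \quad\text{and}\quad
C_n(\lambda)=\mp sK_n(s)\,,
\label{dictionary}
\end{equation}
where $K_0:=0$ and
$$
f(s):=\int\frac{\rho(\d z)}{s+z}<\infty\,,\qquad
K_n(s):=\cfrac{1}{c_1+\cfrac{s}{c_2+\cdots+\cfrac{s}{c_n}}}\,.
$$
Throughout, $s$ and the $c_n$ are positive, and the symbols $o$ and $O$ refer
to the limit $s\to0+$.

\subsection{The recurrence}
We have $K_n=A_n/B_n$, where $A_0=0$, $B_0=1$, $A_1=1$, $B_1=c_1$ and
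$$
A_{n+1}=c_{n+1}A_n+sA_{n-1}\,,\qquad B_{n+1}=c_{n+1}B_n+sB_{n-1}\,.
$$
This familiar rule follows by induction on replacing $c_n$ by $c_n+s/c_{n+1}$.
It shows that the polynomial $B_n$ has non-negative coefficients, and that
\begin{equation}
\deg A_n\le \frac{n-1}{2}\,,\qquad \deg B_n\le\frac n2\,,\qquad
B_n(0)=c_1\cdots c_n>0\,.
\label{degrees}
\end{equation}
It also shows that $A_{n+1}B_n-A_nB_{n+1}$ is multiplied by $-s$ at each step,
whence
\begin{equation}
K_{n+1}-K_n=\frac{(-s)^n}{B_nB_{n+1}}\,.
\label{difference}
\end{equation}

\section{Proof of Theorem \ref{mainTheorem}}
\label{proofSection}

\begin{proposition}
\label{remainderProposition}
Let $n\ge0$. Suppose that $z^{-k}$ is $\rho$-integrable for $1\le k\le n$, and
that $f-K_n=o(s^{n-1})$. Then
\begin{equation}
B_n(s)^2\left[f(s)-K_n(s)\right]=(-s)^nR_n(s)\,,\quad\text{where}\quad
R_n(s):=\int\frac{B_n(-z)^2}{z^n}\,\frac{\rho(\d z)}{s+z}\,.
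\label{remainder}
\end{equation}
\end{proposition}

\begin{proof}
For $0\le k\le n$, we have the geometric sum
$$
\frac{s^k}{s+z}-(-s)^n\frac{(-z)^k}{z^n(s+z)}
=\frac{s^k}{z}\sum_{j=0}^{n-k-1}\left(-\frac sz\right)^j\,.
$$
The right-hand side is a polynomial in $s$, of degree less than $n$, with
$\rho$-integrable coefficients. Since $B_n^2$ is a linear combination of
$1,\,s,\,\ldots,\,s^n$, it follows that $R_n(s)$ is finite and that
$B_n^2f-(-s)^nR_n$ is a polynomial of degree less than $n$. By (\ref{degrees}),
so is $B_n^2K_n=A_nB_n$, and hence so is
$$
B_n^2\,(f-K_n)-(-s)^nR_n\,.
$$
The first term is $o(s^{n-1})$ by hypothesis. So is the second: since
$s/(s+z)\le 1/(1+z)$ for $s\le1$, dominated convergence gives $sR_n(s)\to0$.
But a polynomial of degree less than $n$ that is $o(s^{n-1})$ vanishes
identically.
\end{proof}

The hypotheses always hold for $n=0$, because $sf(s)\to0$. Whenever they hold,
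monotone convergence shows that, as $s$ decreases to $0$, $R_n(s)$ increases to
$$
I_n:=\int\frac{B_n(-z)^2}{z^{n+1}}\,\rho(\d z)\in[0,\infty]\,.
$$
Equations (\ref{difference}) and (\ref{remainder}) then give, for any choice of
$c_{n+1}>0$,
\begin{equation}
\frac{B_n^2\,(f-K_{n+1})}{(-s)^n}=R_n-\frac{B_n}{B_{n+1}}
\xrightarrow[s\to0+]{} I_n-\frac1{c_{n+1}}\,.
\label{step}
\end{equation}
Also, the integrand of $I_n$ is $B_n(0)^2z^{-n-1}$ plus a linear combination of
$z^{-1},\,\ldots,\,z^{-n}$. So, under the hypotheses of the proposition,
\begin{enumerate}
\item[(a)] $f-K_{n+1}=o(s^n)$ if and only if $I_n=1/c_{n+1}$;
\item[(b)] $z^{-n-1}$ is $\rho$-integrable if and only if $I_n<\infty$.
\end{enumerate}

\begin{proof}[Proof of {\em (i)}]
Suppose that positive numbers $c_1,\,\ldots,\,c_n$ have been found such that
$f-K_n=o(s^{n-1})$. By (\ref{moments}) and (b), $I_n$ is finite. It is
positive, because $B_n$ has finitely many zeros and $\rho$ has infinite
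support. Set
\begin{equation}
c_{n+1}:=1/I_n\,.
\label{coefficient}
\end{equation}
By (a), the induction continues. Equation (\ref{remainder}) therefore holds for
every $n$, and it gives $|f-K_n|\le I_ns^n/B_n(0)^2$. In view of
(\ref{dictionary}), this is the required estimate.
\end{proof}

\begin{proof}[Proof of {\em (ii)}]
The differences (\ref{difference}) alternate in sign, and they decrease in
modulus because $B_{n+2}>sB_n$. So the limit $f$ lies between $K_n$ and
$K_{n+1}$, and
\begin{equation}
f-K_n=O(s^n)\quad\text{for every $n$}\,.
\label{asymptotic}
\end{equation}
If $z^{-k}$ is integrable for $1\le k\le n$, then $I_n=1/c_{n+1}<\infty$ by
(a), and so $z^{-n-1}$ is integrable by (b). By induction, (\ref{moments})
holds.

If $\rho$ had finite support, then $f$ would be a ratio $p/q$ of polynomials.
The polynomial $pB_n-qA_n=qB_n(f-K_n)$ is $O(s^n)$, and its degree exceeds
$n/2$ by at most a constant. It would therefore vanish for all large $n$,
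giving $K_n=f=K_{n+1}$. This contradicts Equation (\ref{difference}).
\end{proof}

\begin{remark}
The convergence of the fraction served only to obtain (\ref{asymptotic}). Hence
the conclusion of (i) is in fact equivalent to its hypothesis.
\end{remark}

\begin{remark}
\label{finiteRemark}
Both inductions may be stopped after $N$ steps. Thus, if $\rho$ has infinite
support, then $z^{-1},\,\ldots,\,z^{-N}$ are integrable if and only if
$f-K_N=o(s^{N-1})$ for some positive $c_1,\,\ldots,\,c_N$. Truncated problems
of this kind are treated by Schur's algorithm in \cite{DK,Ec}.
\end{remark}

\section{Two deterministic examples}
\label{exampleSection}

Both examples are taken from \cite[\S 6]{CT}, where the measures are given.

\subsection{Constant drift}
For $a\equiv1$ and $W(x)=\mu x$, with $\mu>0$, and for either sign,
$$
sf(s)=\sqrt{\mu^2+s}-\mu\quad\text{and}\quad
\rho(\d z)=\frac{\sqrt{z-\mu^2}}{\pi z}\,\d z\,,\;\; z>\mu^2\,.
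$$
The integrals of $z^{-1}$, $z^{-2}$ and $z^{-3}$ are $1/(2\mu)$, $1/(8\mu^3)$
and $1/(16\mu^5)$. Equation (\ref{coefficient}) gives in turn $c_1=B_1=2\mu$,
then $1/c_2=4\mu^2/(8\mu^3)=1/(2\mu)$ and $B_2=4\mu^2+s$, and then
$$
\frac1{c_3}=\int\frac{(4\mu^2-z)^2}{z^3}\,\rho(\d z)
=\frac1\mu-\frac1\mu+\frac1{2\mu}=\frac1{2\mu}\,.
$$
This agrees with the identity $f=1/(2\mu+sf)$.

\subsection{Upward excursions of a Bessel process}
For a Bessel process of parameter $p>0$, the density of $\sigma_+(x,\cdot)$
behaves like a multiple of $z^{p-1}$ near the origin. Hence $z^{-N}$ is
integrable precisely when $N<p$, and Remark \ref{finiteRemark} supplies
positive coefficients up to these orders and no further. This matches the
coefficients $c_n=2(p-n)/x$ found in \cite{CT} from the recurrence for Bessel
functions.

\section{The Brownian environment}
\label{randomSection}

\subsection{One step of the expansion}
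Let $V$ be a two-sided Brownian motion with drift $\mu>0$ and $V(0)=0$. Set
\begin{equation}
u(x):=\frac{\e^{2V(x)}}{\int_{-\infty}^x\e^{2V(y)}\,\d y}\quad\text{and}\quad
\widetilde V(x):=\int_0^xu(y)\,\d y-V(x)\,.
\label{transform}
\end{equation}
The denominator is almost surely finite because $\mu>0$. In the next
proposition, the gamma law is due to Dufresne \cite{Du}, and the rest to
Matsumoto \& Yor \cite{MY} and O'Connell \& Yor \cite{OY}. We include the proof
by reversal, an idea that goes back to Reich \cite{Re}.

We need one standard fact \cite[Chapter II]{BS}: a recurrent one-dimensional
diffusion with finite speed measure has that measure, normalised, as its only
invariant law, and its transition density with respect to that measure is
symmetric. In particular, its stationary version is reversible.

\begin{proposition}
\label{outputProposition}
The process $\widetilde V$ has the same law as $V$. The variable $u(0)$ has
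density proportional to $y^{\mu-1}\e^{-y/2}$, and is independent of
$\{\widetilde V(x):x\le0\}$.
\end{proposition}

\begin{proof}
Let $Z:=\ln u$. Then $Z(x)$ is a fixed function of the increments of $V$ to the
left of $x$, and
\begin{equation}
\d Z=2\,\d V-\e^Z\,\d x\,.
\label{langevin}
\end{equation}
So $Z$ is a stationary diffusion with generator
$$
\frac{2}{m(z)}\frac{\d}{\d z}\,m(z)\frac{\d}{\d z}\,,\qquad
m(z):=\exp\left(\mu z-\e^z/2\right)\,.
$$
The speed density $m$ is integrable, and $Z$ is recurrent because the scale
density $1/m$ is integrable at neither end of the line. This gives the law of
$u(0)=\e^{Z(0)}$, and shows that $x\mapsto Z(-x)$ has the same law as $Z$. Now,
$$
2V(x)=\int_0^x\e^{Z}\,\d y+\left[Z(x)-Z(0)\right]\,,\qquad
2\widetilde V(x)=\int_0^x\e^{Z}\,\d y-\left[Z(x)-Z(0)\right]\,.
$$
Reversing $Z$ thus leaves $u(0)$ unchanged and turns $V(x)$ into
$-\widetilde V(-x)$. Hence
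$$
\bigl(u(0),\,\{-\widetilde V(-x)\}_{x\in{\mathbb R}}\bigr)
\overset{\text{(law)}}{=}
\bigl(u(0),\,\{V(x)\}_{x\in{\mathbb R}}\bigr)\,.
$$
It remains to note that $x\mapsto-V(-x)$ has the same law as $V$, and that
$u(0)$ is independent of $\{V(x):x\ge0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{randomTheorem}}
\begin{proof}
Take $W(0)=0$, and set $u_0:=0$ and $V_1:=W$. For $n\ge1$, let $(u_n,V_{n+1})$
be the pair obtained from $V_n$ by (\ref{transform}). By Proposition
\ref{outputProposition}, every $V_n$ is a Brownian motion with drift $\mu$, so
the construction never breaks down. With $W_n:=-V_n$ for $n\ge1$, Equations
(\ref{transform}) and (\ref{langevin}) become the system (\ref{system}), by the
Stratonovich chain rule. The solution is stationary, because the construction
depends only on the increments of $W$ and commutes with translations.

Finally, $u_n(0)$ has the stated gamma law and is independent of
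$\{V_{n+1}(x):x\le0\}$. This path determines $u_k(0)$ for every $k>n$. So each
$u_n(0)$ is independent of the family of its successors, and the sequence is
independent.
\end{proof}

Product-form stationary laws for a more general class of systems of this type
are obtained analytically by O'Connell \& Ortmann \cite{OO}.

\end{document}
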